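\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{Quest*}{Question}

\numberwithin{section}{part}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\iso{\cong}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\SS{\mathbb{S}}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\ev{\mathrm{ev}}
\def\odd{\mathrm{odd}}
\def\h{\mathrm{h}}
\def\tE{\widetilde{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Har}{Har}
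\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Algebraicity of Galois extensions]
{Algebraicity of Galois extensions of noetherian ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Commutative $S$-algebra, Galois extension, inertia group,
Morava stabilizer group, power operations}
\subjclass[2020]{Primary 55P43, 55N22; Secondary 55S12, 13B05}

\begin{document}

\begin{abstract}
Baker and Richter showed that every Galois extension of the coefficient
ring of a commutative $\SS$-algebra $A$ comes from a Galois extension
of~$A$. We prove that all Galois extensions of $A$ arise in this way if
$A$ is noetherian, complex orientable and of finite chromatic height.
The coefficient ring may be singular or non-reduced, and it need be
neither even nor periodic. None of the three hypotheses can be omitted.

Without an orientation the obstructions are inertia groups, and we show
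that the groups which occur are exactly the quotients of finite subgroups
of strict Morava stabilizer groups. At infinite height we give a
non-algebraic Galois extension of an even periodic ring spectrum with
artinian $\pi_0$, and we prove that this cannot happen for $p$-groups
over $p$-local noetherian ring spectra with even, reduced coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

We compare the Galois theory of a commutative $\SS$-algebra $A$, in the
sense of Rognes~\cite{Rognes}, with that of its coefficient ring $A_*$.
The main theorem of Baker and Richter~\cite{BR} realizes each $G$-Galois
extension of $A_*$ by a $G$-Galois extension of $A$. By the \'etale
rigidity theorems of Lurie and of Hesselholt and
Pstr\k{a}gowski~\cite{HP}, realization is fully faithful. What remains is
to find its image, whose members we call \emph{algebraic}. The extension
$KU/KO$ lies outside it. All our Galois groups are finite and all our
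extensions are global; the $K(n)$-local theory studied
in~\cite{Mathew:Galois,Keidar} is a different one.

Baker and Richter proved algebraicity for Kummer extensions under a
hypothesis on the Picard group~\cite[theorem~2.4.2]{BR}, and for
Lubin-Tate spectra at odd primes~\cite{BR:LT}. The strongest general
results we know of are due to Mathew. He showed that all faithful Galois
extensions are algebraic if $A$ is connective, or even periodic with
$A_0$ regular noetherian~\cite{Mathew:Galois}, or rational and
noetherian~\cite{Mathew:Residue}. Naumann and Pol~\cite{NP} treat
separable algebras in the regular case. In the periodic setting these
proofs use residue fields of $A$, and away from characteristic zero
their construction depends on regularity.

In Part~\ref{part:1} we attach an inertia group $I_\fq$ to each prime
$\fq$ of a Galois extension $B/A$, and note that the extension is
algebraic precisely when these groups are trivial. We then collect what
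we need from Lubin-Tate theory, notably the cofreeness theorem of Rezk
and of Burklund, Schlank and Yuan. Nearly all of this material is known.

Part~\ref{part:2} contains the new results. The main one is
Theorem~\ref{thm:Main}: if $A$ is noetherian and has finite height at the
prime below $\fq$, then $I_\fq$ is a quotient of a finite subgroup of a
strict Morava stabilizer group, and it is trivial if $A$ is complex
orientable. Every such quotient occurs (Example~\ref{ex:Sharp}). It
follows that realization is an \emph{equivalence} for every complex
orientable noetherian $A$ of finite height, and that faithfulness is then
automatic (Theorem~\ref{thm:Equivalence}). For noetherian $A$ of finite
height, orientable or not, the same holds if $|G|$ is invertible in
$A_0$, so the Picard group hypothesis of~\cite{BR} is not needed there.
The proof does not construct residue fields. Instead, power operations
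lift a fixed point in characteristic $p$ to one in characteristic zero,
where Mathew's rational theorem excludes it.

It is natural to hope that regularity can simply be deleted from the
theorem on even periodic ring spectra. By the above this is true at
finite height. In Section~\ref{sec:Infinite} we show that it is false at
infinite height, and we prove it there for $p$-groups over reduced
$p$-local rings. We have not been able to decide whether inertia of order
prime to $p$ can occur at infinite height, and we end with this question.

\part{Inertia groups and Lubin-Tate theory}\label{part:1}

\section{Inertia groups of Galois extensions}\label{sec:Inertia}

Throughout, $G$ is a finite group, and smash products and function
spectra are derived. Elements and ideals of graded rings are homogeneous,
and ring homomorphisms preserve degrees. For a commutative $\SS$-algebra
$A$ we write $A_*=A_\ev\oplus A_\odd$. A \emph{prime of $A$} is a prime
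ideal $\fp$ of the commutative graded ring $A_\ev$, and $A_\fp$ is the
commutative $A$-algebra obtained by inverting the elements of $A_\ev$
outside $\fp$. As in~\cite{Mathew:Residue}, $A$ is \emph{noetherian} if
$A_\ev$ is noetherian and $A_*$ is a finitely generated $A_\ev$-module.
An $A$-module is \emph{perfect} if it is a retract of a finite cell
module, or equivalently if it is strongly dualizable. We use the
terminology of~\cite{BR} for Galois extensions.

\begin{defn}\label{defn:Galois}
Let $G$ act on a commutative $A$-algebra $B$. Then $B/A$ is a \emph{weak
$G$-Galois extension} if the natural maps
\[
A\lra B^{\h G},\qquad \Theta\colon B\wedge_AB\lra\prod_{g\in G}B
\]
are equivalences. It is a \emph{$G$-Galois extension} if also $B$ is
\emph{faithful}, meaning that $B\wedge_AX\simeq*$ implies $X\simeq*$. It
is \emph{algebraic} if $B_*/A_*$ is a $G$-Galois extension of graded
rings, that is, if $A_*=B_*^G$ and
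$B_*\otimes_{A_*}B_*\lra\prod_{g\in G}B_*$ is an isomorphism.
\end{defn}

In a weak $G$-Galois extension, $B$ is a perfect
$A$-module~\cite[proposition~6.2.1]{Rognes}. Hence $B$ is noetherian if
$A$ is. The realization theorem is proved in~\cite[\S\S2.1--2.2]{BR}; the
following form of it is a consequence of~\cite[theorem~1.10]{HP}.

\begin{thm}\label{thm:Realization}
The functor $\pi_*$ is an equivalence from the $\infty$-category of
algebraic $G$-Galois extensions of $A$ to the groupoid $\Gal(A_*,G)$ of
$G$-Galois extensions of $A_*$.
\end{thm}

\begin{defn}\label{defn:Inertia}
Let $B/A$ be a weak $G$-Galois extension. The \emph{inertia group} of a
prime $\fq$ of $B$ is
\[
I_\fq=\{g\in G: gb-b\in\fq\text{ for all }b\in B_\ev\}.
\]
\end{defn}

The next result is a graded version of a criterion of Chase, Harrison and
Rosenberg~\cite[theorem~1.3]{CHR}. We write $\Tr(b)=\sum_{g\in G}gb$.

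\begin{prop}\label{prop:Criterion}
A weak $G$-Galois extension $B/A$ is algebraic if and only if all its
inertia groups are trivial. In that case $B$ is faithful, and there are
finitely many $\alpha_i,\beta_i\in B_\ev$ for which
\begin{equation}\label{eqn:DualBasis}
b=\sum_i\alpha_i\Tr(\beta_ib)\qquad(b\in B_*).
\end{equation}
\end{prop}
\begin{proof}
Suppose that the inertia groups are trivial, and let $g\neq1$. The
elements $b-gb$ with $b\in B_\ev$ generate the unit ideal, say
$\sum_ja_j(b_j-gb_j)=1$. Put
\[
\omega_g=1\otimes1-\sum_j(a_jb_j\otimes1-a_j\otimes b_j)
\in B_\ev\otimes B_\ev.
\]
The ring homomorphism $a\otimes b\mapsto a\cdot hb$ sends $\omega_g$ to
$1$ if $h=1$ and to $0$ if $h=g$. Writing
$\prod_{g\neq1}\omega_g=\sum_i\alpha_i\otimes\beta_i$, we obtain
$\sum_i\alpha_i\cdot h\beta_i=\delta_{h,1}$, which gives
\eqref{eqn:DualBasis}. Thus $B_*$ is finitely generated and projective
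over $B_*^G$.

Taking $b=1$ shows that the ideal $\Tr(B_\ev)$ of $B_\ev^G$ generates the
unit ideal of the integral extension $B_\ev$. So it is the unit ideal,
and some element of $B_0$ has trace $1$. Therefore $H^s(G;B_*)=0$ for
$s>0$, and the homotopy fixed point spectral sequence gives $A_*=B_*^G$.
By projectivity, $\pi_*(B\wedge_AX)=B_*\otimes_{A_*}X_*$ for every
$A$-module $X$. With $X=B$ we see that $B/A$ is algebraic. As $A_*$ is a
summand of $B_*$, we also see that $B$ is faithful.

Conversely, if $B/A$ is algebraic and $g\neq1$, there is a relation
$\sum_ja_j(b_j-gb_j)=1$ in $B_*$. Suppose that $g\in I_\fq$. The terms
with $b_j$ even lie in $\fq$. For $b$ odd we have
$(b-gb)^2=g(b^2)-b^2\in\fq$, so the other terms lie in $\fq$ as well.
This is a contradiction.
\end{proof}

Our starting point is the following theorem of
Mathew~\cite[theorem~1.5 and \S6]{Mathew:Residue}.

\begin{thm}\label{thm:Mathew}
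Let $A$ be a rational noetherian commutative $\SS$-algebra with a unit of
degree~$2$. If $B/A$ is a $G$-Galois extension, then $B_0/A_0$ is a
$G$-Galois extension of rings.
\end{thm}

\begin{cor}\label{cor:Rational}
Let $A$ be noetherian and let $B/A$ be a weak $G$-Galois extension. Then
$I_\fq$ is trivial for every prime $\fq$ of residue characteristic zero.
\end{cor}
\begin{proof}
Let $A'$ and $B'$ be obtained by smashing $A$ and $B$ with
$H\Q[u^{\pm1}]$, where $|u|=2$, and put $A''=(B')^{\h G}$. Rationally,
homotopy fixed points are a natural retract and commute with smash
products. We take them in each factor of
$B'\wedge_{A'}B'\simeq\prod_GB'$ in turn and find that
$A''\wedge_{A'}A''\simeq A''$. Hence
$B'\wedge_{A''}B'\simeq B'\wedge_{A'}B'$. Since $A''$ is a retract of
$B'$, it is noetherian and $B'/A''$ is a $G$-Galois extension. By
Theorem~\ref{thm:Mathew}, no $g\neq1$ acts as the identity on a non-zero
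quotient of $B'_0\iso B_\ev\otimes\Q$. One such quotient is
$(B_\ev/\fq)\otimes\Q$.
\end{proof}

\begin{defn}\label{defn:Height}
Let $\fp$ be a prime of $A$ of residue characteristic $p>0$. Then $A$ has
\emph{finite height at $\fp$} if $A_\fp$ is $E(N)$-local for some $N$,
where $E(N)$ is the Johnson-Wilson spectrum at $p$. If this holds at all
primes of positive residue characteristic, $A$ has \emph{finite height}.
\end{defn}

Let $v_i\in MU_*$ be the coefficient of $t^{p^i}$ in the $p$-series. We
will use the equalities of Bousfield classes
\begin{equation}\label{eqn:Bousfield}
\langle v_i^{-1}MU_{(p)}\rangle=\langle E(i)\rangle
=\langle K(0)\vee\dots\vee K(i)\rangle
\end{equation}
from~\cite{Ravenel:Loc,Hovey:Split}. They show that a complex orientable
$A$ has finite height at $\fp$ whenever its formal group does, since then
$A_\fp$ is a module over some $v_N^{-1}MU_{(p)}$.

\section{Lubin-Tate spectra and canonical lifts}\label{sec:LT}

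Fix a prime $p$ and $n\geq1$. Let $\Phi$ be the Honda formal group of
height $n$ over $\F_{p^n}$. Its endomorphism ring is the maximal order
$\cO_D$ in a central division algebra $D$ of dimension $n^2$ over $\Q_p$.
Let $E$ be the associated Lubin-Tate spectrum, so that
\[
E_*=W\F_{p^n}[[u_1,\dots,u_{n-1}]][u^{\pm1}],\qquad
\fm=(p,u_1,\dots,u_{n-1}).
\]
The group $\G=\cO_D^\times\rtimes\Gal(\F_{p^n}/\F_p)$ acts on $E$ by maps
of commutative $\SS$-algebras~\cite{GH}. The kernel of its action on
$E_*/\fm$ is the \emph{strict Morava stabilizer group} $S_n$, the
pro-$p$ group of strict automorphisms of $\Phi$.

Let $\kappa$ be an algebraically closed field containing $\F_{p^n}$, and
let $\tE$ be the Lubin-Tate spectrum of $\Phi$ over $\kappa$. Then
$\tE_*$ is a domain of characteristic zero. The group $S_n$ acts on
$\tE$ compatibly with $E\lra\tE$, and it acts trivially on
$\tE_*/\fm=\kappa[u^{\pm1}]$.

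For a ring spectrum $T$, let $\overline T$ be the fibre of the unit. A
spectrum $X$ is \emph{$T$-nilpotent} if
$\overline T^{\wedge m}\wedge X\lra X$ is null for some $m$. An element of
$T_*X$ is \emph{primitive} if its two images in $\pi_*(T\wedge T\wedge X)$
agree. We need two standard facts. The first is the theorem of Hopkins
and Ravenel \cite[chapter~8]{Ravenel:Book},
\cite[theorem~4.18]{Mathew:Galois}. The second follows from the
description of $E_*E$ modulo powers of $\fm$ by continuous functions
on~$\G$, see~\cite{DH,Hovey:Ops}.
\begin{enumerate}
\item[(LT-1)]
Every $E(n)$-local spectrum is $E$-nilpotent, and hence $MU$-nilpotent.
\item[(LT-2)]
If a power of $\fm$ annihilates $E_*X$, then $\G$ acts on $E_*X$ with
open stabilizers, and the primitives are the $\G$-invariants.
\end{enumerate}

If $C$ is a $K(n)$-local commutative $E$-algebra, each element of
$\pi_0L_{K(n)}(E\wedge B\Sigma_{m+})$ defines a \emph{power operation} on
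$C_0$, see~\cite{Rezk:Cong}. The following \emph{cofreeness theorem} was
announced by Rezk and is proved in \cite[\S3]{BSY} and~\cite{Rezk:Cofree}.
Those sources work in degree zero, which amounts to the same thing
because $C_\ev=C_0[u^{\pm1}]$.

\begin{thm}\label{thm:Cofree}
Let $C$ be a $K(n)$-local commutative $E$-algebra. Every $E_*$-algebra
homomorphism $\bar x\colon C_\ev\lra\kappa[u^{\pm1}]$ has a unique lift
to an $E_*$-algebra homomorphism $x\colon C_\ev\lra\tE_*$ which commutes
with power operations in degree zero.
\end{thm}

We call $x$ the \emph{canonical lift} of $\bar x$.

\begin{cor}\label{cor:Cofree}
Let $\psi$ be an automorphism of the commutative $\SS$-algebra $C$ which
covers the automorphism $\sigma\in S_n$ of $E$. If $\bar x\psi=\bar x$,
then $x\psi=\sigma x$.
\end{cor}
\begin{proof}
The homomorphism $\sigma^{-1}x\psi$ is $E_*$-linear and lifts $\bar x$.
For a power operation $\theta$ and $c\in C_0$, naturality gives
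$\psi(\theta c)=(\sigma\theta)(\psi c)$, and the same formula holds for
the automorphism $\sigma$ of $\tE$. So $\sigma^{-1}x\psi$ commutes with
power operations, and by uniqueness it equals $x$.
\end{proof}

\begin{lem}\label{lem:Finite}
Let $w\in\tE_{2d}$ be a unit with $d\neq0$. Then the stabilizer of $w$ in
$S_n$ is finite.
\end{lem}
\begin{proof}
Let $\sigma$ fix $w$, and let $\cO\subseteq\cO_D$ be the ring of integers
of the field $\Q_p(\sigma)$. The action on the tangent space gives a
homomorphism $\cO\lra\kappa$, for which $\Phi$ is a formal $\cO$-module
over $\kappa$. Let $V$ be a complete discrete valuation ring which is
unramified over $\cO$ and has residue field $\kappa$. The ring
classifying formal $\cO$-module laws is a polynomial ring over
$\cO$~\cite[proposition~1.4]{Drinfeld}. Hence $\Phi$ lifts to a formal
$\cO$-module over $V$. On this lift, $\sigma$ acts as an automorphism
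with derivative $\sigma\in\cO\subseteq V$.

By~\cite{LT}, the lift is classified by a homomorphism
$\lambda\colon\tE_0\lra V$. Since $\sigma$ lifts, we have
$\lambda\sigma=\lambda$, and $\sigma$ acts on the cotangent line
$V\otimes_\lambda\tE_2$ as multiplication by $\sigma^{\pm1}$, the sign
depending on conventions. It therefore acts on
$V\otimes_\lambda\tE_{2d}$ as $\sigma^{\pm d}$. As it fixes the generator
$1\otimes w$, we have $\sigma^d=1$. So the stabilizer meets the
torsion-free subgroup $1+p^2\cO_D$ trivially, and this subgroup has
finite index.
\end{proof}

\part{Recovering algebraic Galois extensions from topological ones}
\label{part:2}

\section{Koszul modules and descent of invariants}\label{sec:Koszul}

No group action is involved in this section. We work under the following
assumption.

\begin{cond}\label{cond:Local}
$B$ is a noetherian commutative $\SS$-algebra for which
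\begin{itemize}
\item $B_\ev$ has a unique maximal ideal $\fq$, of residue characteristic
$p>0$;
\item $B$ is $E(N)$-local.
\end{itemize}
\end{cond}

Choose generators $y_1,\dots,y_r$ of $\fq$. For a sequence
$\mathbf j=(j_1,\dots,j_r)$ of positive integers, set
\[
M(\mathbf j)=B/y_1^{j_1}\wedge_B\dots\wedge_BB/y_r^{j_r},
\]
and write $\iota\in\pi_0M(\mathbf j)$ for the image of $1$. For
$\mathbf j'\geq\mathbf j$ there is the usual map
$M(\mathbf j')\lra M(\mathbf j)$ preserving $\iota$. By Nakayama's lemma,
$M(\mathbf j)\not\simeq*$. Since $y^2$ acts as zero on $B/y$, the element
$y_i^{2j_i}$ acts as zero on $M(\mathbf j)$.

Let $\mathscr K$ be the thick subcategory of perfect $B$-modules on which
every element of $\fq$ acts nilpotently. Any $X\in\mathscr K$ is a retract
of $X\wedge_BM(k\mathbf j)$ for large $k$, and the latter is finitely
built from $M(\mathbf j)$. Hence each $M(\mathbf j)$ generates
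$\mathscr K$.

The next lemma is a familiar property of Koszul complexes,
compare~\cite{GM}.

\begin{lem}\label{lem:AR}
For each $\mathbf j$ there is $\mathbf j'\geq\mathbf j$ such that the
image of $\pi_*M(\mathbf j')\lra\pi_*M(\mathbf j)$ is contained in
$B_*\iota$.
\end{lem}
\begin{proof}
Let $X$ be a perfect $B$-module and $y\in B_\ev$. There are exact
sequences
\[
0\lra X_*/y^jX_*\lra\pi_*(X/y^j)\lra\ker(y^j\colon X_{*-1}\to X_{*-1})
\lra0,
\]
in which we suppress the shift by the degree of $y^j$. The map
$X/y^{j'}\lra X/y^j$ induces $y^{j'-j}$ on the right hand terms. The
$y$-power torsion of $X_*$ is bounded, so for large $j'$ the image of
$\pi_*(X/y^{j'})$ lies in that of $X_*$.

Now use induction on $r$. Let $X'\lra X$ be the map provided for
$(j_1,\dots,j_{r-1})$, and choose $j'$ as above for $X'$, $y_r$ and
$j_r$. Then the composite
$X'/y_r^{j'}\lra X'/y_r^{j_r}\lra X/y_r^{j_r}$ has the required property.
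\end{proof}

Put $M_1=M(1,\dots,1)$ and $M_2=M(2,\dots,2)$, and fix a map
$\rho\colon M'\lra M_2$ as in Lemma~\ref{lem:AR}. The associative
$B$-algebra
\[
Q=F_B(M',M')
\]
also generates $\mathscr K$, because $M'$ is a retract of $Q\wedge_BM'$.
It is $E(N)$-local and not contractible, and every element of $\fq$,
including $p$, is nilpotent in $Q_*$.

For a commutative $B$-algebra $C$, let $\fn(C)\subseteq C_\ev$ be the
ideal of elements whose image in $\pi_*(C\wedge_BQ)$ is nilpotent. Then
\begin{equation}\label{eqn:Nil}
c\in\fn(C)\iff
C[c^{-1}]\wedge_BX\simeq*\text{ for all }X\in\mathscr K,
\end{equation}
and it suffices to test this on one generator of $\mathscr K$. In
particular, $\fn(C)$ does not depend on our choices.

The first half of the following proof uses the method by which Hopkins
and Smith~\cite{HS} produce self-maps; see also the
$\mathcal F$-isomorphism theorem of~\cite{MNN}.

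\begin{prop}\label{prop:Descent}
Let $T$ be a commutative $\SS$-algebra for which $Q$ is $T$-nilpotent.
Let $T\wedge B\lra C$ be a map of commutative $\SS$-algebras which
induces an equivalence $T\wedge Q\simeq C\wedge_BQ$. If the image of
$c\in C_\ev$ in $T_*Q$ is primitive, then
\[
c^{p^k}-b\in\fn(C)
\]
for some $k\geq0$ and $b\in B_\ev$.
\end{prop}
\begin{proof}
The $T$-based Adams spectral sequence for $Q$ is that of the cosimplicial
associative ring spectrum $T^{\wedge(\bullet+1)}\wedge Q$, so it is
multiplicative. The image $z$ of $c$ is an element of
$\mathrm E_2^{0,*}$. Its image in $\pi_*(T^{\wedge(s+1)}\wedge Q)$ is the
same for all maps $[0]\lra[s]$, and it is central because it comes from
the commutative algebra $T^{\wedge s}\wedge C$. So $z$ is central in
$\mathrm E_2$, and each power of $z$ is central on every page to which it
survives.

Let $p^a=0$ in $Q_0$. If a power $z'$ of $z$ survives to $\mathrm E_m$,
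then
\[
d_m(z'^{\,p^a})=p^az'^{\,p^a-1}d_m(z')=0.
\]
Thus for every $m$, some $z^{p^k}$ survives to $\mathrm E_m$. Since $Q$
is $T$-nilpotent, for large $m$ every class in $\mathrm E_m^{0,*}$ is in
the image of $Q_*$. We obtain a self-map $\varphi$ of $M'$ for which
$C\wedge_B\varphi$ is multiplication by $c^{p^k}$.

By the choice of $\rho$, we have $\rho\varphi(\iota)=b\iota$ in
$\pi_*M_2$ for some $b\in B_\ev$. Therefore
\[
(c^{p^k}-b)\iota=0\quad\text{in }\pi_*(C\wedge_BM_2).
\]
Each $y_i^2$ acts as zero on $M_1$, so
$\iota\wedge\mathrm{id}\colon M_1\lra M_2\wedge_BM_1$ is a split
monomorphism. It follows that $c^{p^k}-b$ acts as zero on
$C\wedge_BM_1$, and \eqref{eqn:Nil} completes the proof.
\end{proof}

As a first application, we show that $\fq$ has a well defined height.

\begin{prop}\label{prop:Height}
There is exactly one finite $n$ with $K(n)\wedge Q\not\simeq*$, and
$1\leq n\leq N$. Moreover, the following hold.
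\begin{enumerate}
\item[(a)] The elements $p,v_1,\dots,v_{n-1}$ are nilpotent in $MU_*Q$.
\item[(b)] $Q$ is $E(n)$-local.
\item[(c)] $B_\ev$ contains a unit of positive degree.
\end{enumerate}
\end{prop}
\begin{proof}
Let $n$ be minimal with $K(n)\wedge Q\not\simeq*$. As $Q$ is
$E(N)$-local, non-trivial and $p$-torsion, $n$ exists and
$1\leq n\leq N$. By~\eqref{eqn:Bousfield}, statement~(a) holds, while
$v_n$ is not nilpotent in $MU_*Q$.

The element $v_n$ is invariant modulo $(p,v_1,\dots,v_{n-1})$, so by~(a)
some power of it is primitive in $MU_*Q$. By (LT-1) we may apply
Proposition~\ref{prop:Descent} with $T=MU$ and $C=MU\wedge B$. Thus there
are $m>0$ and $b\in B_\ev$ for which $v_n^m-b$ is nilpotent in $MU_*Q$.
Then $b$ is not nilpotent there, so $b\notin\fq$ and $b$ is a unit. This
proves~(c), and shows that $v_n$ is a unit in $MU_*Q$.

For $i>n$, the ring homomorphism $MU_*Q\lra K(i)_*Q$ sends $v_n$ to zero,
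so $K(i)\wedge Q\simeq*$. The fibre of $Q\lra L_{E(n)}Q$ is therefore
$E(N)$-local and $K(i)$-acyclic for all $i\leq N$, which gives~(b).
\end{proof}

\section{Inertia groups at primes of finite height}\label{sec:Main}

In this section we assume the following.
\begin{enumerate}
\item[(FH-1)]
$A$ is a noetherian commutative $\SS$-algebra and $B/A$ is a weak
$G$-Galois extension.
\item[(FH-2)]
$\fq$ is a prime of $B$ of residue characteristic $p>0$, lying over the
prime $\fp$ of $A$, and $A_\fp$ is $E(N)$-local.
\end{enumerate}
The group $I=I_\fq$ preserves $\fq$, so it acts on $B_\fq$ by
$A_\fp$-algebra maps. It acts trivially on $(B_\fq)_\ev/\fq$. Since
$E(N)$-localization is smashing, $B_\fq$ satisfies
Condition~\ref{cond:Local}. Let $Q$ and $n$ be as in
Section~\ref{sec:Koszul}, formed for $B_\fq$, and let $E$, $\G$ and $S_n$
be as in Section~\ref{sec:LT} for this $n$. The group $I\times\G$ acts on
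\[
C=L_{K(n)}(E\wedge B_\fq).
\]
We put $R=C_\ev/\fn(C)$.

\begin{lem}\label{lem:R}
The ring $R$ has the following properties.
\begin{enumerate}
\item[(a)] $R\neq0$, and both $\fq$ and $\fm$ map to zero in $R$.
\item[(b)] $I\times\G$ acts on $R$, and $\G$ acts with open stabilizers.
\item[(c)] For each element $\bar c$ of $R^\G$, some $\bar c^{\,p^k}$ lies
in the image of $(B_\fq)_\ev$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition~\ref{prop:Height}(a), the ideal $\fm$ is nilpotent in
$E_*Q$, so the $E$-module $E\wedge Q$ is $K(n)$-local. As $Q$ is perfect
over $B_\fq$, we obtain
\[
C\wedge_{B_\fq}Q\simeq L_{K(n)}(E\wedge Q)\simeq E\wedge Q.
\]
This ring spectrum is non-trivial because $K(n)\wedge Q\not\simeq*$, and
(a) follows.

The homomorphism $C_\ev\lra E_*Q$ is $\G$-equivariant. Together with
(LT-2), this gives the claims about $\G$ in~(b). The group $I$ preserves
$\fq$ and hence $\mathscr K$, so it preserves $\fn(C)$
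by~\eqref{eqn:Nil}.

For~(c), lift $\bar c$ to $c\in C_\ev$ and let $z$ be the image of $c$ in
$E_*Q$. The finitely many conjugates of $z$ differ from $z$ by central
nilpotent elements, and $p$ is nilpotent. Hence $z^{p^k}$ is invariant
for large $k$, so it is primitive by (LT-2). By
Proposition~\ref{prop:Height}(b) and (LT-1), we may now apply
Proposition~\ref{prop:Descent} with $T=E$.
\end{proof}

We have $R=R_0[u^{\pm1}]$, where $R_0$ is a non-zero $\F_{p^n}$-algebra.
So we can choose an algebraically closed field $\kappa$ and an
$E_*$-algebra homomorphism
\[
\bar x\colon C_\ev\lra R\lra\kappa[u^{\pm1}].
\]
Let
\[
\Gamma=\{(g,\sigma)\in I\times\G:\bar x\circ(g,\sigma)=\bar x\}
\]
be its stabilizer.

\begin{prop}\label{prop:Orbit}
The group $\Gamma$ is contained in $I\times S_n$, and the projection
$\Gamma\lra I$ is surjective.
\end{prop}
\begin{proof}
The group $I$ acts $E_*$-linearly, and $\bar x$ is injective on
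$E_*/\fm$. So if $(g,\sigma)\in\Gamma$, then $\sigma$ acts trivially on
$E_*/\fm$, that is, $\sigma\in S_n$.

Let $g\in I$. By Lemma~\ref{lem:R}(a), the homomorphisms $\bar x$ and
$\bar xg$ agree on $(B_\fq)_\ev$. The $p$-th power map on
$\kappa[u^{\pm1}]$ is injective, so by Lemma~\ref{lem:R}(c) they agree on
$R^\G$. Given $c_1,\dots,c_m\in R$, choose an open normal subgroup $U$ of
$\G$ fixing them. The polynomial
\[
\prod_{\sigma\in\G/U}\Bigl(Y-\sum_iX_i\,\sigma c_i\Bigr)
\]
has invariant coefficients, so it has the same image under $\bar x$ and
$\bar xg$. Since $\kappa[u^{\pm1}][X_1,\dots,X_m]$ is a domain, there is
a $\sigma$ with $\bar xg(\sigma c_i)=\bar x(c_i)$ for all $i$. The set of
such $\sigma$ is closed in $\G$. By compactness, one $\sigma$ works for
all elements of $R$, and then $(g,\sigma)\in\Gamma$.
\end{proof}

We are now ready for the main theorem.

\begin{thm}\label{thm:Main}
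Assume {\rm(FH-1)} and {\rm(FH-2)}.
\begin{enumerate}
\item[(a)]
For some $n$ with $1\leq n\leq N$, the inertia group $I_\fq$ is a
quotient of a finite subgroup of $S_n$. In particular, it is a $p$-group.
\item[(b)]
If $A_\fp$ is complex orientable, then $I_\fq$ is trivial.
\end{enumerate}
\end{thm}
\begin{proof}
Let $x\colon C_\ev\lra\tE_*$ be the canonical lift of $\bar x$, and write
$x$ also for its restrictions to $(B_\fq)_\ev$ and $B_\ev$. The group
$\G$ fixes the image of $(B_\fq)_\ev$ in $C_\ev$. So
Corollary~\ref{cor:Cofree} gives
\begin{equation}\label{eqn:Equivariance}
x(gb)=\sigma x(b)\qquad
\bigl((g,\sigma)\in\Gamma,\ b\in(B_\fq)_\ev\bigr).
\end{equation}
The kernel of $x\colon B_\ev\lra\tE_*$ is a prime $\fq_0$ of $B$ of
residue characteristic zero. If $(g,1)\in\Gamma$, then $g\in I_{\fq_0}$
by~\eqref{eqn:Equivariance}, and so $g=1$ by
Corollary~\ref{cor:Rational}. Thus \emph{the projection
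$\Gamma\lra S_n$ is injective}.

(a) By Proposition~\ref{prop:Height}(c), there is a unit
$b\in(B_\fq)_\ev$ of positive degree. Replacing it by
$\prod_{g\in I}gb$, we may assume that it is $I$-invariant.
By~\eqref{eqn:Equivariance}, the image of $\Gamma$ in $S_n$ fixes the
unit $x(b)$, so this image is finite by Lemma~\ref{lem:Finite}. Hence
$\Gamma$ is isomorphic to a finite subgroup of $S_n$, and it maps onto
$I$ by Proposition~\ref{prop:Orbit}.

(b) Let $t_A$ and $t$ be complex orientations of $A_\fp$ and $E$. In
$C^*(\mathbb{CP}^\infty)=C_*[[t]]$ we have $t_A=f(t)$, where $f$ is a
power series over $C_\ev$ with leading term $t$. An element
$(g,\sigma)\in\Gamma$ fixes $t_A$. It sends $t$ to a series $\gamma(t)$
over $E_*$, whose reduction $\bar\gamma$ modulo $\fm$ is the automorphism
$\sigma^{\pm1}$ of $\Phi$ written in the coordinate $t$. So
$f=((g,\sigma)f)\circ\gamma$. Applying $\bar x$ to the coefficients gives
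\[
\bar f=\bar f\circ\bar\gamma.
\]
As $\bar f$ is invertible under composition, $\bar\gamma(t)=t$ and
$\sigma=1$. By injectivity $\Gamma$ is trivial, and hence so is $I$.
\end{proof}

\begin{rem}\label{rem:List}
A finite subgroup of $S_n$ is cyclic, except that for $p=2$ it can also
be the quaternion group $Q_8$, see~\cite{Hewett,Bujard}. So under the
hypotheses of the theorem, $I_\fq$ is a cyclic $p$-group, or else $p=2$
and it is $Q_8$ or $C_2\times C_2$.
\end{rem}

The following example shows that part~(a) cannot be improved.

\begin{ex}\label{ex:Sharp}
Let $\Delta\leq S_n$ be finite and let $\Delta'$ be a normal subgroup of
$\Delta$. Then $E/E^{\h\Delta}$ is a $\Delta$-Galois
extension~\cite[proposition~3.6]{HMS}. By the Galois
correspondence~\cite[theorem~7.2.3]{Rognes},
$E^{\h\Delta'}/E^{\h\Delta}$ is a $\Delta/\Delta'$-Galois extension.
Since $\Delta$ acts trivially on $E_*/\fm$, the inertia group of the
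preimage of $\fm$ is all of $\Delta/\Delta'$.

The base is $E(n)$-local, and we check that it is noetherian. Its
homotopy fixed point spectral sequence has a horizontal vanishing line on
a finite page, since a faithful Galois extension admits
descent~\cite{Mathew:Galois}. In positive filtration it is annihilated by
$|\Delta|$. As in Proposition~\ref{prop:Descent}, suitable powers
$z_1,\dots,z_{n-1},w$ of the norms of $u_1,\dots,u_{n-1},u$ are therefore
permanent cycles. Each $H^s(\Delta;E_*)$ is a finitely generated module
over $\Z_p[[z_1,\dots,z_{n-1}]][w^{\pm1}]$, and only finitely many $s$
contribute to $\mathrm E_\infty$.
\end{ex}

\section{Harrison sets and Kummer theory}\label{sec:Harrison}

Following~\cite{BR}, let $\Har(A_*,G)$ be the set of isomorphism classes
of $G$-Galois extensions of $A_*$. Let $\Har(A,G)$ be the set of
$G$-Galois extensions of $A$ modulo zigzags of strictly equivariant
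equivalences.

\begin{thm}\label{thm:Equivalence}
Let $A$ be a noetherian commutative $\SS$-algebra of finite height.
Suppose that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $A$ is complex orientable.
\item[(b)] $|G|$ is invertible in $A_0$.
\item[(c)] For each prime $p$ dividing $|G|$, the spectrum $A_{(p)}$ is
$E(p-2)$-local.
\end{enumerate}
Then every weak $G$-Galois extension of $A$ is faithful and algebraic.
Hence $\pi_*$ is an equivalence from the $\infty$-category of all
$G$-Galois extensions of $A$ to $\Gal(A_*,G)$, and
\[
\Har(A,G)\iso\Har(A_*,G).
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:Criterion} and Theorem~\ref{thm:Realization}, we
must show that each $I_\fq$ is trivial. By Corollary~\ref{cor:Rational},
we may assume that $\fq$ has residue characteristic $p>0$. Case~(a) is
then Theorem~\ref{thm:Main}(b).

By Theorem~\ref{thm:Main}(a), the group $I_\fq$ is trivial unless $p$
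divides $|G|$, which cannot happen in case~(b). If it happens in
case~(c), then $I_\fq$ is a quotient of a finite subgroup of $S_n$ with
$1\leq n\leq p-2$. An element of order $p$ in $S_n$ would generate a
subfield of $D$ of degree $p-1$, and this degree would divide $n$. So the
subgroup is trivial.
\end{proof}

For noetherian $A$ of finite height, case~(b) gives the conclusion of
\cite[theorems~2.4.2 and~2.4.3]{BR} with no assumption on invertible
modules or roots of unity, and for non-abelian $G$ as well. It also
applies to the strict Harrison set, whereas the bijection obtained
in~\cite{BR} is for a coarser equivalence relation.

Recall that $A$ is \emph{even periodic} if $A_\odd=0$ and
$A_2\otimes_{A_0}A_{-2}\lra A_0$ is an isomorphism. Such an $A$ is
complex orientable. Our results combine with Mathew's regular case as
follows.

\begin{cor}\label{cor:EvenPeriodic}
Let $A$ be even periodic with $A_0$ noetherian. Suppose that the formal
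group of $A$ has finite height at each singular prime of $A_0$ of
positive residue characteristic. Then every $G$-Galois extension of $A$
is algebraic.
\end{cor}
\begin{proof}
The inertia groups over a prime $\fp$ are unchanged by localizing at
$\fp$. If $\fp$ is regular, they are trivial
by~\cite[theorem~6.29]{Mathew:Galois}. Otherwise they are trivial by
Corollary~\ref{cor:Rational} or Theorem~\ref{thm:Main}(b).
\end{proof}

\begin{ex}\label{ex:Singular}
Let $X$ be a finite complex and $H$ a finite group.
Theorem~\ref{thm:Equivalence}(a) applies to $F(X_+,KU)$, to $F(BH_+,E)$,
and to the fixed points of $H$-equivariant $K$-theory, whose coefficient
ring is $RU(H)[u^{\pm1}]$. The coefficient rings of these spectra are
usually singular. In each case the Galois extensions are exactly those of
the coefficient ring.
\end{ex}

\begin{rem}\label{rem:Hypotheses}
All three hypotheses in case~(a) are needed. There are non-noetherian
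rational ring spectra with non-algebraic Galois
extensions~\cite[theorem~1.7]{Mathew:Residue}. The spectrum $KO$ is
noetherian of finite height but not complex orientable.
Example~\ref{ex:Tate} below deals with the height.
\end{rem}

\section{Primes of infinite height}\label{sec:Infinite}

We first record a Gysin sequence. Let $G=\langle g\rangle$ have order
$p$, and let $\lambda$ be the character with $\lambda(g)=e^{2\pi i/p}$.
Let $B$ be a commutative $\SS$-algebra with a $G$-action, which is an
algebra over a complex oriented commutative $\SS$-algebra with trivial
action. The circle $S(\lambda)$ has one free $0$-cell and one free
$1$-cell. So applying $F(-,B)^{\h G}$ to
$S(\lambda)_+\lra S^0\lra S^\lambda$ and using the Thom isomorphism gives
a cofibre sequence
\begin{equation}\label{eqn:Gysin}
\Sigma^{-2}B^{\h G}\xrightarrow{\ e\ }B^{\h G}\lra P,\qquad
P=\operatorname{fibre}(1-g\colon B\lra B),
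\end{equation}
where $e$ is the Euler class of $\lambda$. The composite
$B^{\h G}\lra P\lra B$ is the canonical map.

Mathew~\cite{Mathew:Galois} found non-algebraic Galois extensions of Tate
spectra with coefficients in a field. The following integral version is
even periodic.

\begin{ex}\label{ex:Tate}
Let $\Pi=C_{p^2}$, let $\Pi'$ be its subgroup of order $p$, and put
$G=\Pi/\Pi'$. Let $t\in H^2(B\Pi;\Z)$ be the Euler class of a faithful
character whose $p$-th power is $\lambda$. Set
\[
A=F(B\Pi_+,H\Z)[t^{-1}],\qquad B=F((E\Pi/\Pi')_+,H\Z)[t^{-1}],
\]
with $G$ acting on $B$ by deck transformations. Then
\[
A_*=\Z/p^2[t^{\pm1}],\qquad B_*=\F_p[t^{\pm1}].
\]
We claim that $B/A$ is a $G$-Galois extension. It is not algebraic, since
$A_*\lra B_*$ is not injective.

For a $\Z[\Pi]$-module $V$, write
$V^{\mathrm t\Pi}=(HV)^{\h\Pi}[t^{-1}]$, and similarly for $\Pi'$.
Consider the modules $V$ for which $V^{\mathrm t\Pi}$ is a perfect
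$A$-module and
\[
B\wedge_AV^{\mathrm t\Pi}\lra V^{\mathrm t\Pi'}
\]
is an equivalence. This class contains $\Z$ and has the two-out-of-three
property for short exact sequences. So it contains $\Z/p$, and, as $\Pi$
is a $p$-group, every finite module of $p$-power order. In particular it
contains $V/p^2V$ for $V=\Map(G,\Z)$. Since $p^2=0$ in $A_0$, every
$A$-module $X$ is naturally a retract of $X/p^2$, so the class contains
$V$ itself. For this $V$ we have $V^{\mathrm t\Pi}\simeq B$, and the map
above is $\Theta$. Thus $B$ is perfect and $\Theta$ is an equivalence.

Apply \eqref{eqn:Gysin} to $F((E\Pi/\Pi')_+,H\Z)$ and invert $t$. This
identifies $A/(pt)$ with the fibre of $1-g$ on $B$. So if
$B\wedge_AX\simeq*$, the nilpotent element $pt$ acts invertibly on $X$,
and $X\simeq*$. Hence $B$ is faithful. Finally, as $B$ is perfect,
$B\wedge_AB^{\h G}\simeq(B\wedge_AB)^{\h G}\simeq B$, so faithfulness
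gives $A\simeq B^{\h G}$.
\end{ex}

In this example the Euler class is the non-zero nilpotent element $pt$.
For $p$-groups, the absence of nilpotent elements is enough to restore
algebraicity, whatever the height.

\begin{thm}\label{thm:Reduced}
Let $A$ be a $p$-local noetherian commutative $\SS$-algebra for which
$A_*$ is reduced and concentrated in even degrees. If $G$ is a $p$-group,
then every $G$-Galois extension $B/A$ is algebraic.
\end{thm}
\begin{proof}
First let $G=\langle g\rangle$ have order $p$. If $a\in A_*$ maps to zero
in $B_*$, then $B\wedge_AA[a^{-1}]\simeq*$, so $a$ is nilpotent by
faithfulness, and $a=0$. Thus $A_*\lra B_*$ is injective.

As $A_*$ is even, $A$ is complex orientable and \eqref{eqn:Gysin} applies
with $B^{\h G}\simeq A$. The class $e$ maps to zero in $B_*$, so $e=0$.
Therefore $A_i\lra P_i$ is an isomorphism for even $i$, and the boundary
map $P_i\lra A_{i+1}$ is an isomorphism for odd $i$. We also have exact
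sequences
\begin{equation}\label{eqn:Wang}
0\lra B_{i+1}/(1-g)B_{i+1}\lra P_i\lra B_i^G\lra0.
\end{equation}
For even $i$ the right hand map is injective, so $1-g$ is surjective on
$B_\odd$. Since $(1-g)^p\in p\Z[G]$, it follows that $pB_\odd=B_\odd$.

Let $\fq$ be a prime of $B$ of residue characteristic $p$, lying over
$\fp$. By Nakayama's lemma, $(B_\odd)_\fp=0$. So \eqref{eqn:Wang} for odd
$i$ shows that the $A$-module map
\[
\tau\colon B\lra\Sigma P\lra A
\]
becomes surjective on homotopy groups after localizing at $\fp$. The
trace pairing identifies $B$ with $F_A(B,A)$, see
\cite[theorem~1.4.10]{BR} or~\cite[proposition~6.4.7]{Rognes}. Hence
$\tau=\tr(b\cdot{-})$ for some $b\in B_0$, where $\tr\colon B\lra A$
induces $\Tr$. It follows that $\Tr(c)\notin\fq$ for some $c\in B_\ev$.
If $g$ were in $I_\fq$, we would have $\Tr(c)\equiv pc\equiv0$ modulo
$\fq$. So $I_\fq$ is trivial. All other primes have residue
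characteristic zero, and Corollary~\ref{cor:Rational} and
Proposition~\ref{prop:Criterion} show that $B/A$ is algebraic.

In general we use induction on $|G|$. Choose a normal subgroup $G'$ of
index $p$ and put $A'=B^{\h G'}$. By~\cite[theorem~7.2.3]{Rognes}, both
$A'/A$ and $B/A'$ are Galois extensions, and we have just shown that the
first is algebraic. Apply \eqref{eqn:DualBasis} to it. If $b\in A'_*$ is
odd or nilpotent, then so is each $\Tr(\beta_ib)\in A_*$, and hence
$b=0$. So $A'$ satisfies the hypotheses of the theorem, and $B/A'$ is
algebraic by induction. An inertia group of $B/A$ maps to an inertia
group of $A'/A$, so it lies in $G'$. It is then an inertia group of
$B/A'$, and is trivial.
\end{proof}

Example~\ref{ex:Tate} shows that Theorem~\ref{thm:Main}(b) fails at
infinite height. The assertion in Theorem~\ref{thm:Main}(a) that inertia
groups are $p$-groups might still hold there. Our proof does not apply,
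since no canonical lift to characteristic zero is available, and we know
of no counterexample.

\begin{Quest*}
Let $B/A$ be a Galois extension with $A$ noetherian, and let $\fq$ be a
prime of $B$ of residue characteristic $p>0$. If no assumption is made on
the height, must $I_\fq$ be a $p$-group?
\end{Quest*}

\end{document}
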